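\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\KP}{K}
\newcommand{\cnd}{\mskip 1mu|\mskip 1mu}
\let\le=\leqslant
\let\ge=\geqslant
\let\eps=\varepsilon
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Information Distance: the Exact Gap and the Exact Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The prefix information distance $D(x,y)$ of Bennett, G\'acs, Li, Vit\'anyi and Zurek is the length of a shortest self-delimiting program that maps $x$ to $y$ and $y$ to $x$. It is close to $E(x,y)=\max(\KP(x\cnd y),\KP(y\cnd x))$. Bauwens proved that the gap $D-E$ is unbounded, but is bounded for strings of the same length $n$ with $E\ge1.01\log n$. We determine both the gap and the threshold up to additive constants. On strings of length at most $n$, the largest gap is $\log\log n-\log\log\log n+O(1)$. The gap is $O(1)$ as soon as $E\ge\log n$, even if the two lengths differ, and this threshold cannot be lowered by an unbounded computable amount. We also show that $D$ violates the triangle inequality by arbitrarily large amounts.
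\end{abstract}

\section{Introduction}

The conditional prefix complexity $\KP(y\cnd x)$ tells us how many bits a self-delimiting program needs in order to turn $x$ into $y$. If we want one program that works in both directions, we arrive at the \emph{information distance} $D(x,y)$ of~\cite{bglvz}. Up to a constant, it is at least
\[
E(x,y)=\max(\KP(x\cnd y),\KP(y\cnd x)),
\]
and the main result of~\cite{bglvz} is that $D=E+O(\log E)$. How large is the error term really?

It was claimed in~\cite{mahmud} that the error is bounded. Bauwens~\cite{b1} refuted this: on $n$-bit strings the gap can reach $\log\log n-O(\log\log\log n)$. He also proved that $D=E+O(1)$ if both strings have length exactly $n$ and $E\ge6\log n$. In~\cite{b2} he lowered this threshold to $1.01\log n$ and deduced that the gap is always $O(\log\log\KP(x,y))$.

Here we find the sharp form of both results. The largest gap is $\log\log n-\log\log\log n+O(1)$, and the threshold is $\log n$. Neither statement needs equal lengths. We also describe which functions of $E$ can serve as the error term, and how the gap grows below the threshold. Finally, we show that $D$ is not a metric, even with $O(1)$ precision, and that the four versions of the distance defined in~\cite{b1} do not all coincide. Whether they do was asked there.

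We build on the game approach of~\cite{b1}. Our lower bounds refine its argument with stars and partly occupied intervals, which in turn goes back to G\'acs~\cite{gacs}. For the upper bounds we borrow from~\cite{b1} the ideas of giving each string its own pseudorandom regions and of letting one endpoint of an edge choose the location. We also use the polynomial codes of Kautz and Singleton~\cite{ks}, much as Linial~\cite{linial} did for graph coloring, and derandomization by a potential function~\cite{raghavan}. An analogous threshold, degree logarithmic in the number of vertices, is known in online edge coloring~\cite{bmn,bsvw}. There all colors have the same size, while our difficulty comes from mixing sizes.

Section~\ref{sec:defs} contains the definitions and the game. Section~\ref{sec:gap} deals with the gap, Section~\ref{sec:equal} with the threshold, and Section~\ref{sec:triangle} with the triangle inequality. The proofs are in the appendices.

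\section{Prefix information distance and a game}\label{sec:defs}

\subsection{The four versions}

A \emph{machine} is a partial computable function $U(p,x)$ on binary strings. It is \emph{prefix-free} if for each $x$ the set of $p$ with $U(p,x)$ defined is prefix-free. It is \emph{prefix-stable} if $U(p,x)=y$ implies $U(p',x)=y$ for all extensions $p'$ of $p$. For either class of machines, consider
\[
\min\{|p|\colon U(p,x)=y\text{ and }U'(p,y)=x\}.
\]
In the \emph{bipartite} version $U$ and $U'$ are two machines, and in the \emph{non-bipartite} version $U=U'$. In each of the four cases some choice of machines makes this function minimal up to $O(1)$, and we fix such a choice. Up to $O(1)$, the prefix-free non-bipartite distance (the one from~\cite{bglvz}) is the largest, the prefix-stable bipartite distance is the smallest, and all four are at least $E$; see~\cite{b1}. Unless we say otherwise, $D$ stands for any of the four. Logarithms are binary.

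We use two standard facts~\cite[Chapter 4]{usv}. The first is the coding theorem: if $m(x,y)\ge0$ is lower semicomputable and $\sum_y m(x,y)$ is bounded, then $\KP(y\cnd x)\le-\log m(x,y)+O(1)$. To state the second, let $\mu$ be the uniform measure on the Cantor space. An \emph{$\ell$-cell} is the set $[p]$ of all infinite extensions of an $\ell$-bit string $p$. The \emph{Kraft--Chaitin algorithm} receives lengths $\ell_1,\ell_2,\ldots$ with $\sum2^{-\ell_i}\le1$ one at a time and returns disjoint cells of these lengths. At every moment, the part of the space it has not used is a disjoint union of cells of different lengths.

For a subset $X$ of the Cantor space, $X^{[\ell]}$ denotes the union of all $\ell$-cells that meet $X$.

\subsection{The allocation game}

The vertices of the game are binary strings. Alice makes \emph{requests} $(\{u,v\},k)$, where $u\ne v$ and $k\ge1$. We call $k$ the \emph{level} of the request and $2^{-k}$ its \emph{weight}. She never repeats a request, and the total weight at each vertex is at most $1$. Bob \emph{answers} a request with a cell before he sees the next one. Answers to requests with a common endpoint must be disjoint. If a request of level $k$ gets a $(k+r)$-cell, the \emph{overhead} is $r$. Some of our strategies serve only a specified class of requests.

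\begin{lemma}\label{lem:game}
Let Alice enumerate all requests $(\{x,y\},k)$ with $k>E(x,y)$, and let Bob follow a computable strategy. If a request on $\{x,y\}$ is answered with an $\ell$-cell, then $D(x,y)\le\ell+O(1)$.
\end{lemma}

\begin{proof}
The weight at $x$ is at most $\sum_y2^{-E(x,y)}\le1$, so Alice obeys the rules. Put $V(p,x)=y$ and $V(p,y)=x$ whenever $[p]$ answers a request on $\{x,y\}$. This machine is prefix-free.
\end{proof}

Since $D(x,x)=O(1)$, equal strings need no attention. We make two more observations. First, if all requests have the same level $k$, overhead $1$ is enough: each endpoint has used fewer than $2^k$ of the $2^{k+1}$ cells. This is the \emph{greedy} strategy of~\cite{bglvz}. Second, Bob may split the requests into classes, play a separate game for each class, and put a prefix-free code of the class in front of each answer. Games on disjoint sets of vertices may share the same code.

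\section{The size of the gap}\label{sec:gap}

\begin{theorem}\label{th:gap}
The maximum of $D(x,y)-E(x,y)$ over all strings $x,y$ of length at most $n$ equals
\[
\log\log n-\log\log\log n+O(1).
\]
The same is true for strings of length exactly $n$.
\end{theorem}

Serving $m$ levels separately costs overhead $\log m+O(1)$. Perhaps surprisingly, this is not optimal: Bob can save $\log\log m$ bits, and no more. The same saving gives the exact form of the theorem of~\cite{bglvz}.

\begin{theorem}\label{th:series}
Let $g$ be a computable non-decreasing function with positive integer values. The inequality $D(x,y)\le E(x,y)+g(E(x,y))+O(1)$ holds for all $x,y$ if and only if
\[
\sum_k\frac{2^{-g(k)}}{g(k)}<\infty .
\]
\end{theorem}

For example, for large $E$ the error term $\log E+(1+\eps)\log\log\log E+O(1)$ is valid for each $\eps>0$, and is not valid for $\eps=0$. Serving the levels separately would require $\sum_k2^{-g(k)}<\infty$.

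\section{Equality if the distance is at least $\log n$}\label{sec:equal}

\begin{theorem}\label{th:equal}
For all strings $x,y$ of length at most $n$,
\[
D(x,y)\le\max(E(x,y),\log n)+O(1).
\]
In particular, if $E(x,y)\ge\log n$, then all four distances equal $E(x,y)+O(1)$.
\end{theorem}

By Lemma~\ref{lem:game}, this is a consequence of the following statement about the game.

\begin{proposition}\label{prop:above}
Bob has a computable strategy with constant overhead for the requests $(\{u,v\},k)$ with $k\ge\log\max(|u|,|v|)$.
\end{proposition}

The next result shows that the threshold is optimal, and tells how the equality deteriorates below it.

\begin{theorem}\label{th:profile}
Let $T=T(n)$ be a computable integer function with $2\le T\le\log n$ for $n\ge4$. The maximum of $D(x,y)-E(x,y)$ over all $n$-bit strings with $E(x,y)\ge\log n-T$ equals $\log T-\log\log T+O(1)$.
\end{theorem}

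\section{A counterexample to the triangle inequality}\label{sec:triangle}

The function $E$ satisfies the triangle inequality with $O(1)$ precision. By Theorem~\ref{th:equal}, we therefore have $D(x,z)\le D(x,y)+D(y,z)+O(1)$ whenever $D(x,y)+D(y,z)\ge\log\max(|x|,|z|)$. Some condition of this kind is needed.

\begin{theorem}\label{th:triangle}
For every $c$ there are strings $x,y,z$ of the same length such that both non-bipartite distances satisfy
\[
D(x,z)>D(x,y)+D(y,z)+c .
\]
Moreover, on the pair $(x,z)$ both non-bipartite distances exceed both bipartite distances by more than $c$.
\end{theorem}

We do not know whether the bipartite distances satisfy the triangle inequality, nor whether a prefix-free version differs from the corresponding prefix-stable one.

\appendix

\section{Proof of Theorems~\ref{th:gap} and~\ref{th:series}}

\subsection{How Bob saves a logarithmic factor}

\begin{proposition}\label{prop:levels}
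For any $m$ consecutive levels, Bob has a strategy with overhead $\gamma(m)$, where $2^{\gamma(m)}=O(m/\log(m+1))$. The strategy and $\gamma(m)$ are computable from the set of levels.
\end{proposition}

\begin{proof}
We give Bob $R=O(m/\log(m+1))$ copies of the Cantor space and ask him to answer a request of level $k$ with a $k$-cell in one of the copies. This amounts to overhead $\lceil\log R\rceil$. The greedy strategy serves one level with two copies, so we may assume that $m$ is large.

Let $w=\lfloor(\log m)/10\rfloor$ and $\delta=2^{-2w-2}$. Each level $k\le w$ gets two copies of its own. The other levels are divided into at most $\lceil m/w\rceil$ \emph{windows} of at most $w$ consecutive levels. An endpoint of a request is \emph{light} if its total weight so far in the window of this request, the request included, is at most $\delta$. Otherwise it is \emph{heavy}.

\medskip\noindent
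\textbf{Requests with a light endpoint.} Call one light endpoint the \emph{guest} and the other endpoint the \emph{host}. Each window has three copies of the space, and we call their $w$-cells \emph{blocks}. Each vertex keeps one active block for each level of the window. The answers that it receives as a host go to its active block for their level. When they fill half of this block, the vertex replaces it by a block that it has never made active before. Three copies suffice, because the replaced blocks have total measure at most $2$ and the active ones at most $w2^{-w}\le1$.

Consider a new request of level $k$. The answers that the host has received as a host occupy less than half of its active block. There are two other kinds of obstacles in these three copies: the answers that the host has received as a guest, and all answers at the guest. Each kind has total measure at most $\delta$. An obstacle of measure $\eps$ belongs to the same window, so it meets $k$-cells of total measure at most $2^w\eps$. Thus the obstacles spoil measure at most $2^{w+1}\delta$, which is half a block. A free $k$-cell remains.

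\medskip\noindent
\textbf{Requests with two heavy endpoints.} Choose a prime $q=\Theta(m^{1/3})$ with $q^3\ge m$. Assign different polynomials of degree at most $2$ over $\mathbb F_q$ to the levels, and reserve two copies of the space for each point of $\mathbb F_q^2$. A request will be served at a point on the graph of the polynomial of its level.

A vertex becomes heavy in at most $1/\delta$ windows, so it takes part in such requests on at most $w/\delta$ levels. Two different graphs share at most two points. Hence, for a new request of level $k$, the other levels used so far in such requests by its two endpoints exclude at most $4w/\delta\le16wm^{1/5}<q$ points of its graph. At any remaining point, both endpoints have only answers of level $k$, and the greedy strategy applies.

\medskip
In total, $R=2w+3\lceil m/w\rceil+2q^2=O(m/\log m)$.
\end{proof}

\subsection{How Alice prevents a larger saving}

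A list $(k_1,g_1),\ldots,(k_N,g_N)$ of pairs of positive integers is \emph{suitable for $n$} if
\[
k_1+g_1\le\log n-2,\qquad k_{i+1}+g_{i+1}\le k_i\quad(i<N),\qquad\sum_i2^{-g_i}>2 .
\]

\begin{proposition}\label{prop:alice}
Suppose that a partial computable function assigns suitable lists to some lengths~$n$. Then there is a constant $c$ such that for each of these $n$ there are $n$-bit strings $x,y$ and an index $i$ with $E(x,y)\le k_i+c$ and $D(x,y)>k_i+g_i-c$.
\end{proposition}

\begin{proof}
It is enough to treat the bipartite prefix-stable distance; let $U,U'$ be its machines. Put $\ell_i=k_i+g_i$ and $\ell_{N+1}=k_N$, so that $\ell_{i+1}\le k_i$ for all $i\le N$. The $n$-bit strings that start with $0$ are \emph{centers}, and the others are \emph{leaves}.

Now the machines play for Bob. After a request of level $k_i$ on a center $x$ and a leaf $y$, Alice waits for an $\ell_i$-bit string $p$ with $U(p,x)=y$ and $U'(p,y)=x$, and takes $[p]$ as the answer. Such a string exists if $D(x,y)\le\ell_i$. She uses each pair at most once, so answers with a common endpoint are disjoint. We give a computable strategy that puts weight at most $2$ on each vertex and makes a request that is never answered. By the coding theorem, the endpoints of this request are as required.

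Each leaf that has not been discarded has a \emph{state} $(i,X,Y)$, initially $(1,\varnothing,\varnothing)$. Here $X$ is a union of $\ell_i$-cells and $Y\supseteq X$ is a union of $\ell_{i+1}$-cells. Each of these cells contains an earlier answer at this leaf, and
\begin{equation}\label{eq:state}
\mu(X)\ge\tfrac12\sum_{j<i}2^{-g_j},\qquad\mu(Y)<\mu(X)+\tfrac12\,2^{-g_i}.
\end{equation}

As long as possible, Alice picks $2^{k_i}$ leaves in the same state $(i,X,Y)$ and joins them to an unused center by requests of level $k_i$. The answers are different $\ell_i$-cells, and none of them lies in $X$. The set $Y\setminus X$ contains fewer than $2^{k_i-1}$ such cells, so at least half of the answers lie outside $Y$. Alice keeps exactly half of the leaves, all with answers outside $Y$, and discards the others.

Each kept leaf \emph{advances}: it adds to $Y$ the $\ell_{i+1}$-cell that contains its answer. If this breaks the second inequality of~\eqref{eq:state}, its state is replaced by $(i+1,Y,Y^{[\ell_{i+2}]})$, repeatedly if necessary. This cannot happen for $i=N$, since we would have $\mu(Y)>1$.

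Each step discards a leaf, so the centers do not run out. A center gets weight at most $1$. An advance costs the leaf weight $2^{-k_i}$ and increases $\mu(Y)$ by $2^{-\ell_{i+1}}\ge2^{-k_i}$. So a leaf advances at most $2^{k_1}$ times, and its advances cost at most $1$ in total. Its last request adds at most $1/2$.

Suppose that all requests are answered. Give mass $2^a$ to each remaining leaf that has advanced $a$ times. The total mass is always $2^{n-1}$. When Alice stops, each state holds fewer than $2^{k_1}$ leaves. There are at most $k_12^{2\cdot2^{\ell_1}}$ states, since $N\le k_1$. Therefore
\[
n-1\le\log k_1+2\cdot2^{\ell_1}+k_1+2^{k_1}\le3\cdot2^{\ell_1}\le3n/4 .
\]
This is impossible, because $n\ge4\cdot2^{\ell_1}\ge16$.
\end{proof}

\subsection{From the strategies to the theorems}

\begin{proof}[Proof of Theorem~\ref{th:series}]
Suppose that the series converges. Let $m_j$ be the number of $k$ with $g(k)=j$. It is finite and computable, and $\sum_jm_j2^{-j}/j<\infty$. We consider only $j$ with $m_j>0$. Comparing $m_j$ with $2^{j/2}$, we see that $2^{\gamma(m_j)}=O(m_j/j+2^{j/2})$. Hence $\sum_j2^{\gamma(m_j)-j}\le2^b$ for some integer $b$, and the Kraft--Chaitin algorithm gives each $j$ a codeword of length $j+b-\gamma(m_j)$. Bob serves the class of levels $k$ with $g(k-1)=j$ by Proposition~\ref{prop:levels}, using this codeword. The request of level $E+1$ gets overhead $g(E)+b$, and Lemma~\ref{lem:game} applies.

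Suppose that the series diverges. For an integer $b\ge1$, put $G(k)=g(k+b)+2b$. The series $\sum_k2^{-G(k)}/G(k)$ also diverges. Let $a_1=1$ and $a_{j+1}=a_j+G(a_j)$. By monotonicity, the terms with $a_j\le k<a_{j+1}$ add up to at most $2^{-G(a_j)}$. So for some $N$, the pairs $(a_j,G(a_j))$ with $j=N,\ldots,1$ form a list that is suitable for all large $n$. Assign it to a length $n_b$, where the sequence $n_b$ is computable and increasing. For $b\ge c$, the strings from Proposition~\ref{prop:alice} satisfy
\[
E+g(E)\le k_i+b+g(k_i+b)=k_i+g_i-b<D+c-b .
\]
Thus $D-E-g(E)$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
\emph{Lower bound.} Let $T\le\log n$ be a large integer, computable from $n$. Put
\[
g=\lfloor\log T-\log\log T\rfloor-4,\qquad N=2^{g+2},\qquad k_i=\lfloor\log n\rfloor-2-ig,\qquad g_i=g .
\]
Since $Ng\le T/4$, we have $k_i\ge\log n-T/2$ for all $i$, and the list is suitable for $n$. Proposition~\ref{prop:alice} gives $n$-bit strings with
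\begin{equation}\label{eq:lower}
D-E\ge\log T-\log\log T-O(1)\quad\text{and}\quad D\ge\log n-T/2-O(1).
\end{equation}
It remains to take $T=\lfloor\log n\rfloor$.

\emph{Upper bound.} Put $\lambda(v)=\lceil\log\log(|v|+2)\rceil$. We serve a request $(\{x,y\},k)$ with $|x|\le|y|$ with overhead at most $\lambda(y)-\log(\lambda(y)+1)+O(1)$. If $k\ge\log|y|$, we use Proposition~\ref{prop:above}, whose proof is independent of this appendix. Otherwise let $\kappa=\lceil\log k\rceil$ and $d=\lambda(y)-\kappa\ge0$. We distinguish two further classes.

First let $\lambda(x)\ge\kappa-1$. Label the request by the pair $(d,\,\kappa\bmod(d+2))$, which has a prefix-free code of length $O(\log(d+2))$. Each endpoint $v$ satisfies $\lambda(v)-d\le\kappa\le\lambda(v)+1$, so $v$ and the label determine $\kappa$. Thus requests with the same label and different $\kappa$ have no common endpoint. For each label and each $\kappa$ we apply Proposition~\ref{prop:levels} to the levels $1,\ldots,2^\kappa$. The overhead is at most $\kappa-\log(\kappa+1)+O(\log(d+2))$. This is within the bound, because $\kappa=\lambda(y)-d$ and $\lambda(y)+1\le(\kappa+1)(d+1)$.

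Now let $\lambda(x)\le\kappa-2$. Label the request by $\kappa$, at a cost of $O(\log\kappa)$ bits, which is again within the bound. For a fixed $\kappa$ there are at most $2^{2^{2^{\kappa-2}}}$ such strings $x$, and each has at most $2^{2^\kappa}$ requests with this label. So we can rename all vertices of this game, in order of appearance, by strings of length $n'=2^{2^{\kappa-2}}+2^\kappa+1$. Since $\log n'\le2^{\kappa-1}+1\le k$, Proposition~\ref{prop:above} serves these requests with constant additional overhead.
\end{proof}

\section{Proof of Proposition~\ref{prop:above} and Theorem~\ref{th:profile}}

\subsection*{The plan}

Each vertex will keep answers of the same size together, in sets that we call \emph{pages}. A request is answered in the intersection of a page of one endpoint with a page of the other. Pages are pseudorandom, so these intersections have the expected size, and a potential function ensures that none of them fills up. The further a level is above the threshold, the smaller its pages are. This keeps the total measure of the partly used pages small.

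Unequal lengths cause an extra difficulty. There are too many long strings for all their pages to look independent inside a small page of a short string. But only a few long strings have requests with short ones. We give these few strings new, shorter names, and define their pages in terms of the names.

\subsection*{Ranks, types and names}

Let $a(v)=\lceil\log\max(|v|,1)\rceil$. We split the requests into two classes and play a separate game for each. The first class has $k<2\max(a(u),a(v))$, and in this game the \emph{rank} of $v$ is $\rho(v)=a(v)$. The second class contains the other requests, and there $\rho(v)=2a(v)$. Both games have the following properties.
\begin{itemize}
\item[(R1)] $|v|\le2^{\rho(v)}$, and the level of a request is at least the rank of each endpoint.
\item[(R2)] For $\rho\le\rho'$, at most $2^{5\cdot2^{(\rho+\rho')/2}}$ vertices of rank $\rho'$ have a request with a vertex of rank at most $\rho$.
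\end{itemize}
Indeed, in the first game there are fewer than $2^{2^\rho+1}$ vertices of rank at most $\rho$, and each has at most $2^{2\rho'}$ requests of level below $2\rho'$. In the second game there are fewer than $2^{2^{\rho'/2}+1}$ vertices of rank $\rho'$ altogether. From now on we use only (R1) and (R2).

Let $B$ be a sufficiently large constant power of two. Let $s(v)$ be the least multiple of $256$ that is at least $\rho(v)+B$. In a request, call the endpoint $u$ of smaller rank the \emph{first} one and the other endpoint $v$ the \emph{second} one, breaking ties arbitrarily. The \emph{type} of the request is $(s,t,\ell)$, where
\[
s=s(u),\qquad t=s(v)+B,\qquad\ell=k+2B+256 .
\]
Then $s+B\le t\le\ell$. The answer will be an $\ell$-cell. Let $\beta\ge B$ be the power of two with $\beta\le t-s<2\beta$, and put $\sigma=t-\beta/2$. Since $\sigma-s<3\beta/2$, we have
\begin{equation}\label{eq:room}
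r-\sigma\ge B/4\quad\text{and}\quad r-s\le7(r-\sigma)\qquad\text{for all }r>t-\beta/4 .
\end{equation}

The \emph{name} of the first endpoint is the string $u$ itself. Its length is at most $2^{s-B}$. For each pair $(t,\beta)$, the vertices that occur as second endpoints with these parameters get different names of length $2^\sigma$, in order of appearance. There are enough names. Such a vertex has one of $256$ ranks, each at most $t-2B$, and its partner has rank at most $t-\beta-B$. By (R2), the logarithm of the number of these vertices is at most $8+5\cdot2^{\sigma-3B/2}\le2^\sigma$.

\subsection*{Pages}

For each string $\xi$ and each position $r\ge1$ we will fix a function $h_{\xi,r}\colon\{0,1\}^{r-1}\to\{0,1\}$. It defines a \emph{twisted bit} on the Cantor space:
\[
\chi_{\xi,r}(\omega)=\omega_r\oplus h_{\xi,r}(\omega_1\ldots\omega_{r-1}).
\]
This bit is uniform given $\omega_1\ldots\omega_{r-1}$. Hence \emph{twisted bits at different positions are independent}, whatever their names are. We use the following sets of positions, with congruences modulo $256$:
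\[
I_s=\{r\equiv1\colon r>s\},\qquad J_{t,\beta}=\{r\equiv2\colon t-\beta/4<r\le t-\beta/8\ \text{ or }\ r>t\}.
\]
The first $\beta/2^{11}$ positions of $J_{t,\beta}$, namely those below $t$, are called \emph{early}. For a fixed $t$, different values of $\beta$ have disjoint sets of early positions.

Fix a type $(s,t,\ell)$. Let $i$ and $j$ be the numbers of positions $r\le\ell$ in $I_s$ and in $J_{t,\beta}$. Then
\begin{equation}\label{eq:depth}
(\ell-s)/2^{12}-1\le j\le i\le(\ell-s)/256+1 .
\end{equation}
A \emph{first page} of this type is specified by a name $\xi$ of length at most $2^{s-B}$ and an $i$-bit \emph{address}. It is the set of $\omega$ for which the bits $\chi_{\xi,r}(\omega)$ with $r\in I_s$, $r\le\ell$, spell the address. A \emph{second page} is defined in the same way by a name of length $2^\sigma$, a $j$-bit address and the positions $J_{t,\beta}$. Pages are unions of $\ell$-cells, of measure $2^{-i}$ and $2^{-j}$ respectively. Pages with different specifications are regarded as different.

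Finally, each vertex $v$ has two \emph{sides} $S_v^e=\{\omega\colon\chi_{v,s(v)}(\omega)=e\}$, for $e=0,1$.

\begin{lemma}\label{lem:random}
The functions $h_{\xi,r}$ can be chosen computably so that the following holds for all large~$B$.
\begin{itemize}
\item[(a)] If $u\ne v$ and $s(u)=s(v)$, then $\mu(S_u^0\cap S_v^1)\ge1/8$.
\item[(b)] Let $A,A',A''$ be pages of the same type. Suppose that $A'$ and $A''$ have different names and are of the same kind (first or second), while $A$ is of the other kind. Then $\mu(A\cap A'\cap A'')\le2\mu(A)\mu(A')\mu(A'')$.
\end{itemize}
\end{lemma}

We prove this lemma after describing the strategy.

\subsection*{Opening and closing pages}

Each vertex has one address space for its first pages, and for each $\beta$ one address space for its second pages. When it is the first (or second) endpoint of a request and has no open first (or second) page of that type, it opens one. For this it uses its name and a new address, supplied by the Kraft--Chaitin algorithm in the corresponding address space. Pages from one address space are disjoint, since they have the same name, use the same sequence of positions, and have incomparable addresses. A page $A$ is closed when it has received $2^{\ell-13}\mu(A)$ answers.

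The answers at a vertex have total measure at most $2^{-2B}$, so the measures of its closed pages add up to at most $2^{13-2B}$. For each $d\ge B$, it has at most $2d$ open pages with $\ell-s=d$. By~\eqref{eq:depth}, the measures of its open pages add up to at most $\sum_{d\ge B}4d\,2^{-d/2^{12}}$. For large $B$, the sum over all its pages is thus at most $2^{-6}$. In particular, addresses never run out.

Second pages of $v$ with different values of $\beta$ may overlap. To avoid collisions, we define the \emph{zone} $X_{v,\beta}$. Consider the twisted bits at the early positions of $J_{t,\beta}$, with the name that $v$ has for $(t,\beta)$. The zone is the set of $\omega$ for which these bits form a prefix of an address already taken in this address space. It contains all pages from this space and is a union of $t$-cells.

The free cells of an address space have different lengths, so those of length greater than $\beta/2^{11}$ have total measure less than $2^{-\beta/2^{11}}$. Hence $\mu(X_{v,\beta})$ exceeds the total measure of the addresses taken by at most this amount. For large $B$ we get
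\begin{equation}\label{eq:zones}
\sum_\beta\mu(X_{v,\beta})\le2^{-5}.
\end{equation}

\subsection*{Choosing the answer}

Consider a request with first endpoint $u$ and second endpoint $v$, and let $P$ and $Q$ be their open pages of its type. A \emph{candidate} is an $\ell$-cell in $P\cap Q\cap S_u^0\cap S_v^1$ that lies outside the zones $X_{v,\beta'}$ with $\beta'\ne\beta$ and has not yet been given as an answer in the page $P$ or in the page $Q$. Bob always answers with a candidate.

Such an answer is legal. The sides separate the answers that a vertex receives as a first endpoint from those it receives as a second endpoint. The zones separate the new answer from earlier answers at $v$ with other values of $\beta$. Different pages of one address space are disjoint, and answers within a page are different $\ell$-cells.

Let $L=2^{\ell-i-j}$. The set $P\cap Q\cap S_u^0\cap S_v^1$ contains at least $L/8$ cells of length $\ell$. If $s(u)\ne s(v)$, this holds because all positions involved are different. If $s(u)=s(v)$, we use Lemma~\ref{lem:random}(a) and note that the positions of $P$ and $Q$ are different and larger than $s$. The other zones of $v$ are defined by positions that $P$ and $Q$ do not use. By independence and~\eqref{eq:zones}, they contain at most $L/32$ of the cells of $P\cap Q$.

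It remains to control the earlier answers. For pages $A,A'$ of this type and of different kinds, let $\nu(A)$ be the number of requests answered so far in the page $A$. Let $Z(A,A')$ count those of them whose answer lies in $A'$ and whose other page has a name different from the name of $A'$. Requests are not repeated, so $Z(P,Q)$ and $Z(Q,P)$ count all earlier answers in $P$ and in $Q$ that lie in $P\cap Q$. Bob maintains the invariant
\begin{equation}\label{eq:load}
Z(A,A')\le L/64\quad\text{for all }A,A'.
\end{equation}
Under this invariant, there are at least $L/8-L/32-2L/64=L/16$ candidates.

For each type, Bob keeps track of the finite sum
\[
\Phi=\sum_{A,A'}2^{Z(A,A')}\bigl(1+32\mu(A')\bigr)^{-\nu(A)} .
\]
Imagine that he picks a candidate uniformly at random. Only the terms with $A\in\{P,Q\}$ change, and in them $\nu(A)$ increases by $1$. By Lemma~\ref{lem:random}(b), $Z(A,A')$ increases with probability at most $2L\mu(A')/(L/16)=32\mu(A')$. So no term increases in expectation. Bob takes the first candidate that does not increase $\Phi$.

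We check that this preserves~\eqref{eq:load}. The initial value $\Phi_0$ is the number of pairs $(A,A')$, so $\log\Phi_0\le2^{\sigma+1}+2i+2$. Put $e=\ell-\sigma$. By~\eqref{eq:room} and~\eqref{eq:depth}, we have $e\ge B/4$ and $2i\le14e/256+2\le e/2$. Hence $L\ge2^{\sigma+e/2}$, and $\log\Phi_0\le L/128$ for large $B$. Also $\nu(A)\le2^{\ell-13}\mu(A)$, and therefore
\[
\bigl(1+32\mu(A')\bigr)^{\nu(A)}\le2^{64\mu(A')\nu(A)}\le2^{L/128}.
\]
Each term of $\Phi$ is at most $\Phi_0$, so $Z(A,A')\le L/128+L/128$. Thus the strategy never gets stuck. It is computable and has overhead $2B+256$. To finish the proof of Proposition~\ref{prop:above}, we only need the combinatorial lemma.

\subsection*{The combinatorial lemma}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
We choose the functions position by position so that, for an absolute constant $C$, the following holds. Let $0\le\tau\le r$, and let $\xi\ne\xi'$ and $\xi''$ be names of length at most $2^\tau$. Let $Y$ be any set defined by prescribing some of the twisted bits with these three names at positions below $r$. Then
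\begin{equation}\label{eq:balance}
\bigl|\mu(Y\cap\{h_{\xi,r}\ne h_{\xi',r}\})-\mu(Y)/2\bigr|\le C\,2^{-(r-\tau)/4}.
\end{equation}
At position $r$, choose $h_{\xi,r}$ at random for $|\xi|\le2^r$, and let it be zero for longer names. The set $Y$ is a union of $(r-1)$-cells. By Hoeffding's inequality, one instance of~\eqref{eq:balance} fails with probability at most $2\exp(-C^22^{(r+\tau)/2})$. For given $r$ and $\tau$ there are at most $2^{3(2^\tau+1)}3^{3r}=\exp(O(2^{(r+\tau)/2}))$ instances. For large $C$, the union bound over all $\tau\le r$ is less than $1$, and a good choice can be found by exhaustive search.

By~\eqref{eq:balance}, prescribing both $\chi_{\xi,r}$ and $\chi_{\xi',r}$ within $Y$ leaves a set whose measure differs from $\mu(Y)/4$ by at most $C\,2^{-(r-\tau)/4}$. For (a), let $Y$ be the whole space, $r=s(u)$ and $\tau=s(u)-B$.

For (b), impose the conditions that define the three pages in order of position. Let $n_r$ be the number of conditions at positions up to $r$, let $Y_r$ be the set they define, and put $y_r=2^{n_r}\mu(Y_r)$. We start with $y_s=1$ and must show that $y_\ell\le2$. A position with at most one condition does not change $y_r$. At a position with two conditions, these come from $A'$ and $A''$, and
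\[
y_r\le y_{r-1}+2^{n_r}C\,2^{-(r-\tau)/4}.
\]
Here we can take $\tau=s-B$ if $r\le t-\beta/4$, because only first pages have contributed so far. Otherwise we take $\tau=\sigma$. In both cases $r-\tau\ge B/4$ and $r-s\le7(r-\tau)$; in the second case this is~\eqref{eq:room}. Since $n_r\le3(r-s)/256+3$, the increase is at most $8C\,2^{-(r-\tau)/8}$. The sum of all increases is at most $16C\sum_{e\ge B/4}2^{-e/8}$, which is below $1$ for large $B$.
\end{proof}

\subsection*{Below the threshold}

\begin{proof}[Proof of Theorem~\ref{th:profile}]
Consider requests on pairs of $n$-bit strings. Bob serves the levels $k\ge\log n$ by Proposition~\ref{prop:above}. He serves the levels with $\log n-T\le k<\log n$ by Proposition~\ref{prop:levels}; games for different $n$ have disjoint sets of vertices. By Lemma~\ref{lem:game},
\begin{equation}\label{eq:upper}
D\le\max(E,\log n-T)+\log T-\log\log T+O(1).
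\end{equation}
This gives the upper bound. For large $T$, the strings from~\eqref{eq:lower} give the lower bound: they satisfy $E\ge\log n-T$, since otherwise~\eqref{eq:upper} would contradict $D\ge\log n-T/2-O(1)$. For bounded $T$, any pair with $E\ge\log n$ will do, because $D\ge E-O(1)$.
\end{proof}

\section{Proof of Theorem~\ref{th:triangle}}

In the strategy of Proposition~\ref{prop:alice}, a leaf receives requests of many levels. Now each vertex will see only two levels, one as a leaf and then one as a center. A program that is told the role of its input has an easy task. We show that a program that is not told the role cannot be short.

\subsection*{A compactness argument}

Fix an integer $g\ge1$. Call a finite or infinite sequence $Z_1,Z_2,\ldots$ \emph{separated} if each $Z_i$ is a union of $ig$-cells and
\begin{equation}\label{eq:sep}
\mu\bigl(Z_i\setminus Z_j^{[(i+1)g]}\bigr)\ge2^{-g}\qquad\text{for all }i<j .
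\end{equation}

\begin{lemma}\label{lem:compact}
From $g$ one can compute a number $M$ such that no sequence of length $M$ is separated.
\end{lemma}

\begin{proof}
By K\"onig's lemma and exhaustive search, it suffices to exclude an infinite separated sequence. Given one, pass to a subsequence of indices $j$ along which, for each $\ell$, the set $Z_j^{[\ell]}$ is eventually equal to some $W_\ell$. The sets $W_\ell$ decrease. Fix $\ell$ such that $\mu(W_\ell\setminus W_{\ell'})<2^{-g}$ for all $\ell'$. In the subsequence, choose $i$ with $Z_i^{[\ell]}=W_\ell$, and then $j>i$ with $Z_j^{[(i+1)g]}=W_{(i+1)g}$. The set in~\eqref{eq:sep} is contained in $W_\ell\setminus W_{(i+1)g}$, a contradiction.
\end{proof}

\subsection*{Alice's strategy}

Let $U$ be the machine of the non-bipartite prefix-stable distance. After a request $(\{x,z\},k)$, Alice waits for a $(k+g)$-bit string $p$ with $U(p,x)=z$ and $U(p,z)=x$, and takes $[p]$ as the answer. She uses each pair at most once, so all answers at a vertex are disjoint.

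She plays in stages $i=M,M-1,\ldots,1$. Stage $i$ starts with a large \emph{pool} of fresh vertices and with $Z_i=\varnothing$. It maintains the property that, for each vertex in the pool, each $ig$-cell of $Z_i$ contains an answer at this vertex.

While~\eqref{eq:sep} fails for some $j>i$, Alice plays the following round. She divides the pool into groups of $2^{ig}$ \emph{leaves}. She joins each group by requests of level $ig$ to its own \emph{center}, which is a vertex from the final pool of stage $j$ that has not been a center before. The answers in a group have total measure $2^{-g}$. They avoid $Z_j^{[(i+1)g]}$, because each $(i+1)g$-cell of this set contains an earlier answer at the center. Since~\eqref{eq:sep} fails, each group has a leaf whose answer lies outside $Z_i$. For at least a $2^{-ig}$ fraction of the groups, these answers lie in the same $ig$-cell. Alice adds this cell to $Z_i$ and keeps one such leaf from each of these groups as the new pool.

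A round shrinks the pool by a factor at most $2^{2ig}$, and we may assume that the factor is exactly this. The stage has at most $2^{ig}$ rounds. So the initial pool sizes can be computed, in the order $i=1,\ldots,M$, such that each final pool has enough centers for all stages played after it. For the vertices we take strings that start with $0$ and have a common length. This length is a computable increasing function of $g$.

If all requests were answered, we would obtain a separated sequence of length $M$. So some request of level $k$, with center $x$ and leaf $z$, is never answered. Hence both non-bipartite distances satisfy
\[
D(x,z)\ge k+g-O(1),
\]
where the constant does not depend on $g$.

\subsection*{A short detour}

As a leaf, a vertex has requests of a single level $k$, and at most $2^k$ of them. The same holds for a vertex as a center. We can therefore greedily give each request of level $k$ a $(k+1)$-bit color, different from the colors of earlier requests with the same center or the same leaf.

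Write $\bar v$ for the string $v$ with its first bit flipped. For each request with center $x$, leaf $z$ and color $p$, put $V(p,\bar x)=z$ and $V(p,z)=\bar x$. We do this for all $g$ at once. For a given input, all programs of $V$ have the same length, so $V$ is prefix-free.

Now take the unanswered request and let $y=\bar x$. All four distances satisfy $D(y,z)\le k+O(1)$ and $D(x,y)=O(1)$. Thus, for the non-bipartite distances,
\[
D(x,z)\ge D(x,y)+D(y,z)+g-O(1).
\]
Finally, the prefix-free machines $(p,v)\mapsto V(p,\bar v)$ and $(p,v)\mapsto\overline{V(p,v)}$ show that both bipartite distances between $x$ and $z$ are at most $k+O(1)$. Since $g$ is arbitrary, Theorem~\ref{th:triangle} follows.\qed

\end{document}
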